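# A short proof that total half-integrality is bisubmodularity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kolmogorov called a convex function on the unit cube *totally half-integral* if its epigraph is a polyhedron with half-integral vertices, and stays so when variables are identified, identified with complements, or fixed to $0$, $\frac12$ or $1$. He proved that such functions correspond one-to-one to *bisubmodular functions*. His proof triangulates the cube, runs two inductions on the dimension, and invokes Qi's theorem on the Lovász extension.

We give a proof of about one page that uses none of these. First, bisubmodularity is read off from the restriction to a single segment. Second, uniqueness follows because an epigraph is determined by its vertices. Finally, existence follows from one exchange step, with the violation of the constraints as its potential. The convexity of the Lovász extension comes out as a corollary.

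## 1 Introduction

Fix a finite set $V$ of $n$ nodes, and write

$$\mathcal K=[0,1]^V,\qquad \mathcal K^{1/2}=\{0,\tfrac12,1\}^V .$$

A *section* is a subset of $\mathcal K$ cut out by any collection, possibly empty, of equations

$$x_i=x_j,\qquad x_i=1-x_j,\qquad x_i=\gamma\qquad\quad (i,j\in V,\ \gamma\in\{0,\tfrac12,1\}).$$

The following notion was introduced by Kolmogorov [11].

**Definition 1.** *A function $\hat f:\mathcal K\to\mathbb R$ is* half-integral on $\mathcal P\subseteq\mathcal K$ *if the epigraph $\{(x,z)\mid x\in\mathcal P,\ z\ge\hat f(x)\}$ is a convex polyhedron and each of its extreme points has the form $(x,\hat f(x))$ with $x\in\mathcal K^{1/2}$. It is* totally half-integral *if it is half-integral on every section.*

For $a,b\in\mathcal K^{1/2}$, the coordinates of the midpoint $\frac12(a+b)$ lie in $\{0,\frac14,\frac12,\frac34,1\}$. Let $a\sqcap b$ be obtained from the midpoint by rounding $\frac14$ and $\frac34$ to $\frac12$. Let $a\sqcup b$ be obtained by rounding them to $0$ and $1$, respectively.

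**Definition 2.** *A function $f:\mathcal K^{1/2}\to\mathbb R$ is* bisubmodular *if*

$$f(a\sqcap b)+f(a\sqcup b)\le f(a)+f(b)\qquad\text{for all } a,b\in\mathcal K^{1/2}. \tag{1}$$

The main theorem of [11] says that these two definitions describe the same objects. We prove it in section 2, assuming only the basic structure theory of polyhedra. Section 3 contains two by-products, which the proof does not need.

### 1.1 Applications

The model example of a totally half-integral function is the roof dual of a quadratic pseudo-boolean function [5]. Kolmogorov's theorem identifies the functions that can play this role for terms of higher order, a question that arises in computer vision and was pursued further by Kahl and Strandmark [10]. His work also inspired the discrete relaxations used by Iwata, Wahlström and Yoshida [9] in parameterized algorithms.

### 1.2 Related work

**Total half-integrality** The only earlier proof of the theorem that we know is the original one [11]. It divides the cube into $2^nn!$ simplices indexed by signed orderings, and has three ingredients:

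- an induction over facets, showing that a totally half-integral function is affine on every simplex and so is a Lovász extension;
- Qi's theorem [13], quoted without proof, that this extension is convex exactly for bisubmodular functions;
- a second induction, showing that fixing and identifying variables preserves bisubmodularity and commutes with the extension.

**Bisubmodularity** Bisubmodular functions go back to Chandrasekaran and Kabadi [2]. Qi's theorem is the signed analogue of a theorem of Lovász [12], and it has been reproved and generalized several times [1, 4, 6, 7, 15]. Recently Iwamasa [8] placed bisubmodularity within a discrete convex analysis over root systems.

**Uncrossing** Our existence proof follows a standard pattern: take the convex closure, break ties between optimal distributions with a potential, and uncross. Dughmi [3, section 3.1] presents this for submodular functions. The closest argument to ours is Huber and Krokhin's proof of a generalization of Qi's theorem [7, Lemma 2]. Their potential is the squared number of zero coordinates in the $\{-1,0,1\}$ encoding. They show that the chosen distribution is supported on a chain, and prove separately that a chain distribution is determined by its mean. The midpoint comparison at the end of our Lemma 4 also appears in their proof.

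Our contribution is to bypass the Lovász extension in both directions. In one direction a single segment replaces the triangulation. In the other, a potential built from the constraints gives total half-integrality directly, without chains.

## 2 From total half-integrality to bisubmodularity and back

**Theorem 3** (Kolmogorov [11])**.** *The restriction to $\mathcal K^{1/2}$ of a totally half-integral function is bisubmodular. Every bisubmodular function on $\mathcal K^{1/2}$ has exactly one totally half-integral extension to $\mathcal K$.*

As in [11], we substitute $x_i\mapsto 2x_i-1$. The sets $\mathcal K$ and $\mathcal K^{1/2}$ become $\mathcal L=[-1,1]^V$ and $\mathcal D=\{-1,0,1\}^V$, and we say *integral* in place of half-integral. Sections are now cut out by equations $c(x)=0$, with $c$ in the finite set of affine forms

$$\mathcal C=\{\,x_i-x_j,\ \ x_i+x_j,\ \ x_i-\gamma\ \mid\ i,j\in V,\ \gamma\in\{-1,0,1\}\,\}.$$

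The points $u=a\sqcap b$ and $v=a\sqcup b$ are the midpoint of $a,b\in\mathcal D$ rounded towards zero and away from zero. We use only two facts about them:

$$u+v=a+b,\qquad\qquad u_i\ne v_i\ \Longrightarrow\ u_i=0,\ v_i=\pm1. \tag{2}$$

**Lemma 4** (bisubmodularity)**.** *If $\tilde h:\mathcal L\to\mathbb R$ is totally integral, then its restriction to $\mathcal D$ is bisubmodular.*

*Proof.* Take $a,b\in\mathcal D$, and put $u=a\sqcap b$, $v=a\sqcup b$, $d=v-u$. We claim that $\tilde h$ is affine on the segment $[u,v]$. This is trivial if $d=0$. Otherwise, by (2), the equations

$$x_i=u_i\quad(\text{for } d_i=0),\qquad\qquad d_ix_i=d_jx_j\quad(\text{for } d_i,d_j\neq0)$$

define the section $\{u+td\mid -1\le t\le1\}$. Its integer points are at $t=-1,0,1$. Hence the piecewise linear function $t\mapsto\tilde h(u+td)$ has no breakpoint in $(0,1)$, which proves the claim. By the claim, (2) and convexity,

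$$\tilde h(u)+\tilde h(v)=2\tilde h\Big(\frac{u+v}2\Big)=2\tilde h\Big(\frac{a+b}2\Big)\le\tilde h(a)+\tilde h(b).\qquad\square$$

For the second statement of the theorem, fix $h:\mathcal D\to\mathbb R$. For $x\in\mathcal L$, let $\Lambda(x)$ be the nonempty polytope of probability distributions $\lambda$ on $\mathcal D$ with mean $\sum_a\lambda_a a=x$. The *convex closure* of $h$ is

$$\hat h(x)=\min_{\lambda\in\Lambda(x)}\ \sum_{a\in\mathcal D}\lambda_a h(a). \tag{3}$$

Its epigraph is

$$E=\operatorname{conv}\{(a,h(a))\mid a\in\mathcal D\}+U,\qquad\text{where } U=\{(0,z)\mid z\ge0\}.$$

We need two textbook facts [14, Theorems 19.1 and 18.5]. The sum of a polytope and a ray, such as $E$, is a polyhedron. A nonempty polyhedron containing no line is the sum of its recession cone and the convex hull of its extreme points.

**Lemma 5** (uniqueness)**.** *If $\tilde h:\mathcal L\to\mathbb R$ extends $h$ and is integral on $\mathcal L$, then $\tilde h=\hat h$.*

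*Proof.* The epigraph of $\tilde h$ is convex and contains every point $(a,h(a))$, so it contains $E$. Its recession cone is $U$, since $\mathcal L$ is bounded, and its extreme points are among the points $(a,h(a))$. So it is also contained in $E$. $\square$

**Lemma 6.** *Let $h$ be bisubmodular and $x\in\mathcal L$. The minimum in (3) is attained by a distribution on whose support no form $c\in\mathcal C$ takes both a positive and a negative value.*

*Proof.* We first show that for $a,b\in\mathcal D$, $u=a\sqcap b$, $v=a\sqcup b$ and every $c\in\mathcal C$,

$$|c(u)|+|c(v)|=|c(a)+c(b)|. \tag{4}$$

By (2) we have $c(u)+c(v)=c(a)+c(b)$, so it suffices to rule out $c(u)c(v)<0$. In that case the integers $c(u)$ and $c(v)$ would differ by at least $2$. Each coordinate of $u$ is within $1$ of that of $v$, so $c$ would be $x_i\pm x_j$ with $u_i\ne v_i$ and $u_j\ne v_j$. But then $u_i=u_j=0$ by (2), and $c(u)=0$. This proves (4).

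Put $p(a)=\sum_{c\in\mathcal C}|c(a)|$. The minimizers in (3) form a polytope; among them choose $\lambda$ with the least value of $\sum_a\lambda_ap(a)$. Suppose that some form is positive at $a$ and negative at $b$, where $\lambda_a,\lambda_b>0$. Let $u=a\sqcap b$ and $v=a\sqcup b$. The triangle inequality is strict for that form, so (4) gives

$$p(u)+p(v)=\sum_{c\in\mathcal C}|c(a)+c(b)|<p(a)+p(b).$$

Now move mass $\min(\lambda_a,\lambda_b)$ from $a$ to $u$, and the same mass from $b$ to $v$. The mean is unchanged by (2), the expectation of $h$ does not increase by (1), and the expectation of $p$ strictly decreases. This contradicts the choice of $\lambda$. $\square$

**Corollary 7** (existence)**.** *If $h$ is bisubmodular, then $\hat h$ extends $h$ and is totally integral.*

*Proof.* Let $\mathcal P$ be a section, let $x\in\mathcal P$, and take $\lambda$ from Lemma 6. If $c=0$ is one of the equations of $\mathcal P$, then $\sum_a\lambda_ac(a)=c(x)=0$. No two terms of this sum have opposite signs, so all of them vanish. Thus $\lambda$ is supported in $\mathcal P$.

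For $x\in\mathcal D$, the choice $\mathcal P=\{x\}$ gives $\hat h(x)=h(x)$. For a general section, the epigraph over $\mathcal P$ is the polyhedron $E\cap(\mathcal P\times\mathbb R)$. Its extreme points lie on the graph of $\hat h$, and

$$(x,\hat h(x))=\sum_{a\in\mathcal P\cap\mathcal D}\lambda_a\,(a,\hat h(a))$$

is a convex combination of its points. So $(x,\hat h(x))$ can be extreme only if $x\in\mathcal D$. $\square$

Lemma 4, Lemma 5 and Corollary 7 together prove Theorem 3.

## 3 Inequality constraints and the Lovász extension

If $\lambda$ is the distribution of Lemma 6, then the mean $c(x)$ of a form $c$ has the same sign as any nonzero value of $c$ on the support. Consequently, for all $c\in\mathcal C$ and all $a$ in the support of $\lambda$,

$$c(x)\ge0\ \Rightarrow\ c(a)\ge0,\qquad\qquad c(x)\le0\ \Rightarrow\ c(a)\le0. \tag{5}$$

This shows that the family of sets in Definition 1 can be shrunk or enlarged without changing the notion.

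**Proposition 8.** *For $\tilde h:\mathcal L\to\mathbb R$, the following are equivalent:*

*(a) $\tilde h$ is totally integral.*

*(b) $\tilde h$ is integral on $\mathcal L$ and on every one-dimensional section.*

*(c) $\tilde h$ is integral on every subset of $\mathcal L$ cut out by inequalities $c\ge0$ and $c\le0$ with $c\in\mathcal C$.*

*Proof.* The implications (c)⇒(a)⇒(b) are immediate. The proofs of Lemmas 4 and 5 use only (b), so (b) implies that $\tilde h$ is the convex closure of a bisubmodular function. If $\mathcal P$ is a set as in (c) and $x\in\mathcal P$, then $\lambda$ is supported in $\mathcal P$ by (5). The proof of Corollary 7 then applies unchanged. $\square$

We also recover the explicit formula for the extension found in [11]. Given $x\in\mathcal L$, number the nodes and choose signs $\sigma_i=\pm1$ so that

$$\sigma_1x_1\ge\dots\ge\sigma_nx_n\ge0. \tag{6}$$

For $k=0,\dots,n$ let $a^k=(\sigma_1,\dots,\sigma_k,0,\dots,0)$, and set $|x_0|=1$, $|x_{n+1}|=0$.

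**Proposition 9** ([13])**.** *If $h$ is bisubmodular, then its Lovász extension*

$$x\ \mapsto\ \sum_{k=0}^n\big(|x_k|-|x_{k+1}|\big)\,h(a^k)$$

*equals $\hat h$. In particular, it is convex.*

*Proof.* By (5), every point in the support of $\lambda$ satisfies (6). The only such points of $\mathcal D$ are $a^0,\dots,a^n$. Since $\lambda$ has mean $x$ and total mass $1$, we get $\sum_{l\ge k}\lambda_{a^l}=|x_k|$ for all $k$. Hence $\lambda_{a^k}=|x_k|-|x_{k+1}|$. $\square$

## 4 Conclusions and future work

The correspondence between total half-integrality and bisubmodularity rests on two properties of the pair $a\sqcap b$, $a\sqcup b$. When the two points differ, they are consecutive integer points of a one-dimensional section, and this forces bisubmodularity. They never lie strictly on opposite sides of a constraint hyperplane, and this makes the convex closure totally half-integral.

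It would be interesting to know which other families of constraints admit operations with both properties. The skew bisubmodular functions of [4, 7] and the Coxeter complexes of [8] are natural places to look.
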